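\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\SNil}{\mathsf{SNil}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hig}{\mathrm{Hig}}
\newcommand{\Ev}{\mathrm{E}}
\newcommand{\ord}[1]{\langle #1\rangle}
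\newcommand{\tu}[1]{\boldsymbol{#1}}

\begin{document}

\title{Galois theory and higher commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the central extensions of categorical Galois theory by commutators, in every dimension and relative to every Birkhoff subcategory of an exact Mal'tsev category with binary joins of subobjects. An $n$-fold extension is central exactly when a relative commutator vanishes for each partition of $\{1,\dots,n\}$, and no partition can be omitted. This extends a theorem of Everaert and Van der Linden on certain double extensions of $\Omega$-groups. For a subvariety of a congruence modular variety, the same characterisation holds if and only if the subvariety is strongly Birkhoff. As an application we obtain explicit higher Hopf formulae without the \emph{Smith is Huq} condition.
\end{abstract}

\maketitle

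\section*{Introduction}

The subject of this article is the relation between two ways of saying that an extension is central. The first comes from categorical Galois theory~\cite{JK}: it depends on the choice of a subcategory $\B$ of the ambient category $\A$, and it reaches higher dimensions by an inductive procedure. The second asks that certain commutators vanish. We shall show that the first can be translated into the second by a single formula, which covers all dimensions and all Birkhoff subcategories at once.

\subsection*{The relative commutator of $\Omega$-groups}

Let $\B$ be a subvariety of a variety of $\Omega$-groups. Out of the identities of $\B$, Everaert~\cite{Everaert} constructed a commutator of two ideals $M$ and $N$, which we denote by $[M,N]^{\Ev}_{\B}$. Everaert and Van der Linden proved \cite[Theorem~3.1]{EVdL} that it is zero precisely when the square formed by $M\cdot N$, its quotients by $M$ and by $N$, and the zero object is a double central extension. In~\cite{RCT} they adopted this property as the definition of a commutator in semi-abelian categories. That paper ends by asking for a non-pointed version of the theory, for a version in higher dimensions, and for conditions on $\B$ equivalent to the stability of the commutator under regular images.

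\subsection*{Central extensions in higher dimensions}

Central $n$-fold extensions were defined for semi-abelian categories in~\cite{EGVdL} and for exact Mal'tsev categories in~\cite{EverMaltsev}. The known descriptions by commutators concern particular choices of $\B$. When $\B$ consists of the abelian objects, a double extension with kernel pairs $R$ and $S$ is central if and only if $[R,S]$ and $[R\wedge S,\nabla]$ are trivial. This is due to Janelidze for groups~\cite{Janelidze}, to Gran and Rossi for Mal'tsev varieties~\cite{GR}, and to Everaert and Van der Linden for exact Mal'tsev categories with coequalisers~\cite{Note}. Rodelo and Van der Linden~\cite{RVdL} treated all dimensions, in semi-abelian categories which satisfy the \emph{Smith is Huq} condition. Other particular reflections are dealt with in~\cite{DG,EGVdL}. Recently Gran, Gray and Volpe~\cite{GGV} described the one-fold extensions which are central relative to the nilpotent objects of a semi-abelian category.

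\subsection*{A formula indexed by partitions}

For congruences $R_1$, \dots, $R_m$ on an object we define a relative commutator $[R_1,\dots,R_m]_{\B}$. In a variety it is given by a term condition on the identities of $\B$; for $\Omega$-groups it consists of the $m$-fold differences of the laws of $\B$. Our main result says that an $n$-fold extension, whose initial arrows have kernel pairs $R_1$, \dots, $R_n$, is centralised by dividing out
\[
\bigvee_{\{I_1,\dots,I_m\}}\Bigl[\,\bigwedge_{i\in I_1}R_i,\ \dots,\ \bigwedge_{i\in I_m}R_i\Bigr]_{\B},
\]
where the join runs over the partitions of $\{1,\dots,n\}$. This holds for each Birkhoff subcategory of an exact Mal'tsev category with binary joins of subobjects, hence in all Mal'tsev varieties and all semi-abelian categories. The theorem of~\cite{EVdL} is the case of $\Omega$-groups with $n=2$ and $R_1\vee R_2=\nabla$.

Since commutator theory is available in all congruence modular varieties, it is natural to ask whether permutability of congruences is needed at all. We prove that for a subvariety $\B$ of such a variety, the formula is valid if and only if the verbal congruences of $\B$ permute with all congruences. This is so, for instance, whenever $\B$ is abelian, nilpotent or solvable.

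\subsection*{Connections with higher commutator theory}

When $\B$ is trivial, our commutator is the higher commutator of Bulatov~\cite{Bulatov}, whose basic properties are due to Aichinger and Mudrinski~\cite{AM} in Mal'tsev varieties and to Moorhead~\cite{Moorhead,Moorhead2} in modular ones. Our definition is a relative form of Opr\v sal's description by forks~\cite{Oprsal} and of the two-term condition of Kiss~\cite{Kiss} and Moorhead~\cite{Moorhead}. Kernels of commuting idempotents play the part that co-smash products have in the work of Hartl and Van der Linden~\cite{HVdL}. A categorical version of Bulatov's commutator has, as far as we recall, also been announced by Simeu and Van der Linden; we claim no novelty for the absolute commutator itself.

\subsection*{Structure of the text}

Section~\ref{S-Commutator} introduces the commutator and establishes its calculus, of which the key result is a Leibniz rule (Proposition~\ref{Leibniz}). Section~\ref{S-Extensions} recalls higher extensions and computes the above join on an object of cubes. Section~\ref{S-Main} proves the main result, Theorem~\ref{Main}, and the necessity of its hypothesis, Theorem~\ref{Modular}. Section~\ref{S-Examples} treats nilpotent and solvable objects, Hopf formulae and stability under images. It also shows that every partition is needed, and that associators do not characterise the three-fold central extensions of loops.

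\section{The higher relative commutator}\label{S-Commutator}

Throughout, $\A$ is of one of the following two kinds:
\begin{enumerate}
\item[(M)] an exact Mal'tsev category in which any two subobjects of an object have a join, as happens when binary coproducts exist;
\item[(V)] a congruence modular variety.
\end{enumerate}
In case (M), arguments with elements are to be read in the usual way for regular categories: elements are generalised elements, and their existence is asserted up to a regular epimorphism.

A \defn{congruence} is an internal equivalence relation, and a \defn{tolerance} is an internal reflexive and symmetric relation; in case (M) the two coincide. The congruences on an object form a modular lattice with bounds $\Delta$ and $\nabla$. We write $R[f]$ for the kernel pair of $f\colon X\to Y$. If $f$ is a regular epimorphism, then $f^{-1}$ identifies the congruences on $Y$ with those on $X$ above $R[f]$. Its left adjoint $f_*$ is determined by $f^{-1}f_*S=S\vee R[f]$, and $f_*S$ is generated by the tolerance $(f\times f)(S)$.

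Let $\B$ be a \defn{Birkhoff subcategory} of $\A$, that is, a full reflective subcategory closed under subobjects and regular quotients; in a variety, this means a subvariety. The \defn{verbal congruence} $\lambda_X$ is the kernel pair of the unit of the reflection at $X$. For $f\colon X\to Y$ we have
\begin{equation}\label{Verbal}
\lambda_X\le f^{-1}\lambda_Y,\qquad\text{and}\qquad f_*\lambda_X=\lambda_Y\ \text{ if $f$ is a regular epimorphism.}
\end{equation}
Conversely, congruences $\lambda_X$ which satisfy~\eqref{Verbal} are the verbal congruences of the Birkhoff subcategory of all $X$ with $\lambda_X=\Delta$.

We put $\ord n=\{1,\dots,n\}$. Given congruences $R_1$, \dots, $R_n$ and $I\subseteq\ord n$, we write $R_I$ for the meet $\bigwedge_{i\in I}R_i$, with $R_\emptyset=\nabla$, and $\vec R_I$ for the list $(R_i)_{i\in I}$. The kernel pair of an idempotent endomorphism $e$ or $e_j$ is denoted by $E$ or $E_j$. A congruence $S$ is \defn{invariant} under $e$ when $S\le e^{-1}S$. The invariant congruences form a sublattice. It contains $\lambda_X$, as well as $R[f]$ whenever $fe=e'f$ for some $e'$.

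\begin{lemma}\label{Idempotents}
\begin{enumerate}
\item If $S$ and $T$ are invariant under an idempotent $e$, then $S$, $T$ and $E$ generate a distributive lattice.
\item Let $X$ and $Y$ each carry commuting idempotents $e_1$, \dots, $e_m$, and let $f\colon X\to Y$ be a regular epimorphism commuting with them. If $S$ is invariant under all $e_j$, then $f_*(S\wedge E_{\ord m})=f_*S\wedge E_{\ord m}$. In particular,
\[
f_*(\lambda_X\wedge E_{\ord m})=\lambda_Y\wedge E_{\ord m}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $(x,ex)\in E$ for all $x$, an invariant $S$ satisfies $e^{-1}S=S\vee E$. As $e^{-1}$ preserves meets, $(S\vee E)\wedge(T\vee E)=(S\wedge T)\vee E$. It is classical that three elements of a modular lattice which satisfy one distributive law generate a distributive sublattice. This proves (1).

For (2) we may by induction take $m=1$. The congruence $R[f]$ is invariant, and $f^{-1}E=e^{-1}R[f]=E\vee R[f]$. So by (1),
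\[
f^{-1}(f_*S\wedge E)=(S\vee R[f])\wedge(E\vee R[f])=(S\wedge E)\vee R[f]=f^{-1}f_*(S\wedge E).\qedhere
\]
\end{proof}

\subsection{Cubes}
An \defn{$m$-cube} in an object $A$ is an element $x=(x_v)_{v\subseteq\ord m}$ of $A^{2^m}$. Its top vertex is $\tau x=x_{\ord m}$. The formula $(e_jx)_v=x_{v\setminus\{j\}}$ defines commuting idempotents, and two cubes are $E_I$-related exactly when they agree at all $v\not\supseteq I$. We write $c(a)$ for the constant cube, and $c_I(a,b)$ for the cube which has $b$ at the vertices $v\supseteq I$ and $a$ at the others.

For tolerances $T_1$, \dots, $T_m$ on $A$, let $Q(T_1,\dots,T_m)$ be the smallest subobject of $A^{2^m}$ which contains the constant cubes and the cubes $c_{\{j\}}(a,b)$ with $(a,b)\in T_j$. It is a finite join of subobjects, so its image under a morphism may be computed on these generators. It is stable under the $e_j$, and $\tau$ restricts to a split epimorphism from it to $A$.

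\begin{definition}
The \defn{commutator of $T_1$, \dots, $T_m$ relative to $\B$} is the congruence
\[
[T_1,\dots,T_m]_\B=\tau_*(\lambda_Q\wedge E_{\ord m})
\]
on $A$, where $Q=Q(T_1,\dots,T_m)$. For $m=0$ it is $\lambda_A$. When $\B$ consists of the subterminal objects, so that $\lambda=\nabla$, we omit the index and speak of the \defn{absolute} commutator.
\end{definition}

\begin{proposition}\label{Terms}
In case \textup{(V)}, let $m\ge1$ and let $\delta$ be a congruence on $A$. The following are equivalent, where $\tu a_j$ and $\tu b_j$ range over tuples which are componentwise $T_j$-related.
\begin{enumerate}
\item[(a)] $[T_1,\dots,T_m]_\B\le\delta$.
\item[(b)] Let $s(\tu x_1,\dots,\tu x_m)=t(\tu x_1,\dots,\tu x_m)$ be an identity of $\B$. Write $s_v$ and $t_v$ for the values of its sides when $\tu x_j$ is $\tu b_j$ for $j\in v$ and $\tu a_j$ for $j\notin v$. If $(s_v,t_v)\in\delta$ for all $v\ne\ord m$, then also for $v=\ord m$.
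\item[(c)] Let $s=t$ be an identity of $\B$ in variables $\tu x_1,\tu y_1,\dots,\tu x_m,\tu y_m$ which becomes an identity of $\A$ after any one of the $m$ substitutions $\tu y_j:=\tu x_j$. Then the values of $s$ and $t$ at $(\tu a_1,\tu b_1,\dots,\tu a_m,\tu b_m)$ are $\delta$-related.
\end{enumerate}
Moreover, the commutator does not change when a tolerance $T_j$ is replaced by the congruence it generates.
\end{proposition}
\begin{proof}
Assume (a). Let $D$ be the congruence on $Q$ of being $\delta$-related at each vertex; the $e_j$ descend to $Q/D$. The cubes $(s_v)$ and $(t_v)$ of (b) lie in $Q$, and their classes are related by $\lambda_{Q/D}\wedge E_{\ord m}$. By Lemma~\ref{Idempotents}, the cubes are related by $(\lambda_Q\wedge E_{\ord m})\vee D\le\tau^{-1}\delta$. This gives (b). Next, (c) is the instance of (b) for the tuples $(\tu a_j,\tu a_j)$ and $(\tu a_j,\tu b_j)$.

Assume (c). Let $P$ be the free algebra on variables $x_{j,r}$ and $y_{j,r}$ for $r=(a,b)\in T_j$, and let $e_j$ send each $y_{j,r}$ to $x_{j,r}$ and fix the other variables. Sending $x_{j,r}$ to $c(a)$ and $y_{j,r}$ to $c_{\{j\}}(a,b)$ defines a surjection $p\colon P\to Q$ which commutes with the $e_j$. By Lemma~\ref{Idempotents} the commutator is $(\tau p)_*(\lambda_P\wedge E_{\ord m})$. The elements of $\lambda_P\wedge E_{\ord m}$ are pairs $(s,t)$ as in (c), so (a) follows.

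Finally let $\delta=[T_1,\dots,T_m]_\B$. By symmetry it suffices to verify (c) when $\tu a_1$ and $\tu b_1$ are only joined by a chain $\tu a_1=\tu d_0,\tu d_1,\dots,\tu d_k=\tu b_1$ of $T_1$-related tuples. We claim that $s$ and $t$ take $\delta$-related values at $(\tu a_1,\tu d_i,\tu a_2,\tu b_2,\dots,\tu a_m,\tu b_m)$. For $i=0$ the values are equal. The step from $i$ to $i+1$ is (b), applied to $(\tu a_1,\tu d_i)$ and $(\tu a_1,\tu d_{i+1})$ in the first direction and to $(\tu a_j,\tu a_j)$ and $(\tu a_j,\tu b_j)$ in the others.
\end{proof}

The last assertion is vacuous in case (M), so we may use it in both cases.

\begin{example}\label{Absolute}
For a congruence $R$ we have $Q(R)=R$ and $[R]=R$. In case (V), condition (b) shows that $[R_1,\dots,R_m]$ is the two-term commutator. It equals the usual modular commutator for $m=2$ by~\cite{Kiss}, and Bulatov's commutator in general by \cite[Section~6]{Moorhead}.

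In case (M), $Q(R,S)$ is the smallest double equivalence relation on $R$ and $S$. Forgetting the top vertex is a regular epimorphism $Q(R,S)\to R\times_AS$ with kernel pair $E_1\wedge E_2$. Hence $[R,S]=\Delta$ if and only if $R$ and $S$ have a centralising double relation. By Proposition~\ref{Properties}(3) below, $[R,S]$ is therefore the Smith--Pedicchio commutator~\cite{Pedicchio}.
\end{example}

\begin{example}\label{Omega}
Let $\A$ be a variety of $\Omega$-groups, let $W$ be the set of terms $w$ such that $w=1$ holds in $\B$, and identify congruences with ideals. Put $\partial_jx=x\cdot(e_jx)^{-1}$ for a cube $x$. Then $[K_1,\dots,K_m]_\B$ is the set of all \defn{$m$-fold differences}
\[
\tau\,\partial_m\cdots\partial_1x,\qquad\text{where}\quad x_v=w\Bigl(\tu a\prod_{j\in v}\tu k_j\Bigr),\quad w\in W,\ \tu a\in A,\ \tu k_j\in K_j.
\]
Indeed, $Q$ is generated by the constant cubes and the $c_{\{j\}}(1,k)$ with $k\in K_j$. Padding tuples with $1$, we see that these cubes $x$ form its verbal ideal $V$. The function $\partial_j$ preserves $V$, commutes with each $e_i$, takes values in the kernel of $e_j$ and fixes that kernel pointwise. So $\partial_m\cdots\partial_1$ retracts $V$ onto its intersection with all these kernels. In particular,
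\begin{align*}
[K]_\B&=\{w(\tu a\tu k)w(\tu a)^{-1}\},\\
[M,N]_\B&=\{w(\tu a\tu m\tu n)w(\tu a\tu n)^{-1}w(\tu a)w(\tu a\tu m)^{-1}\}.
\end{align*}
\end{example}

\begin{proposition}\label{Properties}
The relative commutator of congruences on $A$ is symmetric and has the following properties.
\begin{enumerate}
\item If $f\colon A\to B$ and $R_j\le f^{-1}S_j$ for all $j$, then $[R_1,\dots,R_m]_\B\le f^{-1}[S_1,\dots,S_m]_\B$. In particular the commutator is monotone.
\item $[R_1,\dots,R_m]_\B\le[R_1,\dots,R_{m-1}]_\B\wedge R_m$ for $m\ge1$.
\item $f_*[R_1,\dots,R_m]_\B=[f_*R_1,\dots,f_*R_m]_\B$ for each regular epimorphism $f$.
\item $[R\vee S,R_2,\dots,R_m]_\B=[R,R_2,\dots,R_m]_\B\vee[S,R_2,\dots,R_m]_\B$.
\item $[[R_1,\dots,R_k],R_{k+1},\dots,R_m]_\B\le[R_1,\dots,R_m]_\B$ for $1\le k\le m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Symmetry is clear. In (1), $f$ induces a morphism from $Q(R_1,\dots,R_m)$ to $Q(S_1,\dots,S_m)$ which commutes with $\tau$ and the $e_j$, so~\eqref{Verbal} applies. In (3), take for $S_j$ the tolerance $(f\times f)(R_j)$. The induced morphism is then a regular epimorphism, and Lemma~\ref{Idempotents} applies.

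Let $Q=Q(R_1,\dots,R_m)$ and $J\subseteq\ord m$. Restriction to the vertices which contain $\ord m\setminus J$ maps $Q$ onto $Q(\vec R_J)$, and commutes with $\tau$ and the $e_j$ for $j\in J$. Lemma~\ref{Idempotents} gives
\begin{equation}\label{Faces}
\tau_*(\lambda_Q\wedge E_J)=[\vec R_J]_\B,\qquad\text{and likewise}\qquad\tau_*E_J=[\vec R_J].
\end{equation}
In particular $\tau_*E_j=R_j$, and (2) follows. By (2), the congruence
\[
[[E_1,\dots,E_k],E_{k+1},\dots,E_m]_\B
\]
on $Q$ lies below $\lambda_Q\wedge E_{\ord m}$. Applying $\tau_*$ and (3) we get (5).

For (4), let $X=Q(R,S,R_2,\dots,R_m)$, with idempotents $e$, $e'$, $e_2$, \dots, $e_m$, and put $U=\lambda_X\wedge E_2\wedge\dots\wedge E_m$. The join $T$ of $R$ and $S$ as subobjects of $A^2$ is a tolerance which generates $R\vee S$. Restriction to the vertices which contain both or neither of the first two directions maps $X$ onto $Q(T,R_2,\dots,R_m)$ and turns $ee'$ into $e_1$. The kernel pair of $ee'$ is $e^{-1}E'=E\vee E'$. By Lemma~\ref{Idempotents}, the left hand side of (4) equals
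\[
\tau_*(U\wedge(E\vee E'))=\tau_*(U\wedge E)\vee\tau_*(U\wedge E'),
\]
which is the right hand side by~\eqref{Faces}.
\end{proof}

\begin{proposition}[Leibniz rule]\label{Leibniz}
Let $e$ be an idempotent on $X$, and let $S_1$, \dots, $S_k$ be invariant congruences, $k\ge0$. Then
\[
E\wedge[S_1,\dots,S_k]_\B=[S_1,\dots,S_k,E]_\B\vee\bigvee_{j=1}^k[S_1,\dots,S_j\wedge E,\dots,S_k]_\B.
\]
\end{proposition}
\begin{proof}
The inequality $\ge$ follows from Proposition~\ref{Properties}(1) and (2). Write $U$ for the join over $j$ on the right. Let $T_j$ be the join of $\Delta$ and $(e\times e)(S_j)$ as subobjects of $X^2$, and let $\overline T_j$ be the congruence generated by this tolerance. Then $\overline T_j\le S_j\le\overline T_j\vee E$, so $S_j=\overline T_j\vee(S_j\wedge E)$ by modularity. Distributivity over joins and monotonicity give $[S_1,\dots,S_k]_\B=[T_1,\dots,T_k]_\B\vee U$. As $U\le E$, modularity leaves us with the task of proving
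\[
E\wedge[T_1,\dots,T_k]_\B\le[S_1,\dots,S_k,E]_\B.
\]

Applying $e$ at each vertex defines an idempotent $e_{k+1}$ on $Q=Q(T_1,\dots,T_k)$ which commutes with $e_1$, \dots, $e_k$ and satisfies $\tau e_{k+1}=e\tau$. By Lemma~\ref{Idempotents}, the left hand side is $\tau_*(\lambda_Q\wedge E_{\ord{k+1}})$. Let $\varphi\colon Q\to X^{2^{k+1}}$ send $x$ to the cube whose lower and upper faces in direction $k+1$ are $e_{k+1}x$ and $x$. It commutes with $\tau$ and with all $k+1$ idempotents. It sends the generator $c(a)$ to $c_{\{k+1\}}(ea,a)$, and the generator $c_{\{j\}}(ea,eb)$ to $c_{\{j\}}(ea,eb)$. So $\varphi$ takes values in $Q(S_1,\dots,S_k,E)$, and the inequality follows from~\eqref{Verbal}.
\end{proof}

\begin{corollary}\label{Iterated}
Let $e_1$, \dots, $e_n$ be commuting idempotents on $X$, and let $S_1$, \dots, $S_k$ be invariant under all of them. Then
\[
E_{\ord n}\wedge[S_1,\dots,S_k]_\B=\bigvee\,[S_1\wedge E_{J_1},\dots,S_k\wedge E_{J_k},E_{I_1},\dots,E_{I_m}]_\B.
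\]
The join is over all ways to write $\ord n$ as a disjoint union of possibly empty sets $J_1$, \dots, $J_k$ and any number $m\ge0$ of non-empty sets $I_1$, \dots, $I_m$.
\end{corollary}
\begin{proof}
We use induction on $n$. In the formula for $n-1$, all entries of the commutators are invariant under $e_n$, hence so are the commutators, by Proposition~\ref{Properties}(1). By Lemma~\ref{Idempotents}(1), the meet with $E_n$ may be taken term by term. The Leibniz rule then either adds $n$ to one of the existing sets or creates the new set $\{n\}$.
\end{proof}

\section{Higher central extensions}\label{S-Extensions}

We now recall the Galois-theoretic notions, and relate the join over partitions to the object on which centrality will be tested.

\subsection{Higher extensions}
An \defn{$n$-fold extension} is a functor $F$ from the ordered set of subsets of $\ord n$ to $\A$ such that
\[
F_J\to\lim_{J'\supsetneq J}F_{J'}
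\]
is a regular epimorphism for each $J\ne\ord n$. With natural transformations, these form a category $\Ext^n\A$, and $\Ext^0\A=\A$. The \defn{congruences of $F$} are the kernel pairs $R^F_i$ of the arrows $F_\emptyset\to F_{\{i\}}$.

We use the following facts from \cite[Section~1]{EGoVdL}, which hold in any regular category. This definition agrees with the inductive one of~\cite{EGVdL}. Faces of extensions are extensions; in particular, an $(n+1)$-fold extension is a morphism $f\colon F\to G$ of $\Ext^n\A$, pointing in direction $n+1$. Such morphisms are stable under pullback in $\Ext^n\A$, and these pullbacks are computed vertexwise.

\begin{lemma}\label{Lifting}
Let $f\colon F\to G$ be an $(n+1)$-fold extension and $I\subseteq\ord n$. If $a\in F_\emptyset$ and $(f_\emptyset a,b)\in R^G_I$, then there exists $a'$ such that $(a,a')\in R^F_I$ and $f_\emptyset a'=b$.
\end{lemma}
\begin{proof}
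The images of $a$ in the $F_J$ for $\emptyset\ne J\subseteq I$ and those of $b$ in the $G_J$ for $J\subseteq I$ form a compatible family. The face of $f$ on the subsets of $I\cup\{n+1\}$ is an extension, so this family comes from some $a'\in F_\emptyset$.
\end{proof}

\subsection{Centrality}
The central $0$-fold extensions are the objects of $\B$. Suppose that the central $n$-fold extensions have been defined and are reflective in $\Ext^n\A$, with reflector $\mathrm I_n$. An $(n+1)$-fold extension $f\colon F\to G$ is \defn{trivial} if the square formed by $f$, $\mathrm I_nf$ and the two units is a pullback. It is \defn{central} if its pullback along some $(n+1)$-fold extension $H\to G$ is trivial, and \defn{normal} if its pullback along itself is trivial. In case (M) it is known that this induction continues indefinitely, and that central means normal~\cite{EverMaltsev}. We do not rely on this, since both facts are part of Theorem~\ref{Main}.

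\subsection{The object of all cubes}
For congruences $R_1$, \dots, $R_n$ on $A$ we put
\begin{equation}\label{Formula}
L(R_1,\dots,R_n)=\bigvee_{\{I_1,\dots,I_m\}\text{ a partition of }\ord n}[R_{I_1},\dots,R_{I_m}]_\B.
\end{equation}
For $n=0$ this is $\lambda_A$, and it always lies below $R_{\ord n}$. When the $R_i$ are the congruences of an extension $F$, we write $L(F)$. As in~\cite{RVdL2}, let $\square(R_1,\dots,R_n)$ be the object of all $n$-cubes in $A$ whose edges in direction $i$ lie in $R_i$ for each $i$. It contains the constant cubes and is stable under the $e_i$.

\begin{proposition}\label{Box}
Let $X=\square(R_1,\dots,R_n)$ and $L=L(R_1,\dots,R_n)$. Then
\[
L=\tau_*(\lambda_X\wedge E_{\ord n}).
\]
Moreover, if $(a,a')\in L$ then $(c(a),c_{\ord n}(a,a'))\in\lambda_X$.
\end{proposition}
\begin{proof}
Corollary~\ref{Iterated} with $k=0$ says that $\lambda_X\wedge E_{\ord n}=L(E_1,\dots,E_n)$. By Proposition~\ref{Properties}(3), it remains to see that $\tau_*E_I=R_I$ for $I\ne\emptyset$. Two $E_I$-related cubes of $X$ agree at $\ord n\setminus\{i\}$ for each $i\in I$, so their top vertices are $R_I$-related. Conversely, for $(a,b)\in R_I$ the cubes $c(a)$ and $c_I(a,b)$ lie in $X$ and are $E_I$-related.

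Since $E_{\ord n}\wedge R[\tau]=\Delta$, modularity gives
\[
E_{\ord n}\wedge\tau^{-1}L=E_{\ord n}\wedge\bigl((\lambda_X\wedge E_{\ord n})\vee R[\tau]\bigr)=\lambda_X\wedge E_{\ord n}.
\]
The pair in the last assertion belongs to the left hand side.
\end{proof}

\section{Centrality in terms of commutators}\label{S-Main}

We call $\B$ \defn{strongly Birkhoff} if, for each $X$, the congruence $\lambda_X$ permutes with every congruence on $X$. This rephrases the condition of~\cite{EGVdL} that the unit square of each regular epimorphism be a double extension. In case (M) it is automatic.

\begin{theorem}\label{Main}
Let $\B$ be either a Birkhoff subcategory of an exact Mal'tsev category $\A$ with binary joins of subobjects, or a strongly Birkhoff subvariety of a congruence modular variety $\A$. Then the following hold for all $n\ge0$.
\begin{enumerate}
\item An $n$-fold extension with congruences $R_1$, \dots, $R_n$ is central if and only if
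\[
[R_{I_1},\dots,R_{I_m}]_\B=\Delta
\]
for every partition $\{I_1,\dots,I_m\}$ of $\ord n$. For $n\ge1$ it is then normal.
\item The central $n$-fold extensions are reflective in $\Ext^n\A$. The reflection of $F$ is obtained by replacing $F_\emptyset$ with $F_\emptyset/L(F)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both statements are clear for $n=0$. We first show that (1) implies (2) for a given $n\ge1$. As $L(F)\le R_{\ord n}$, the quotient $q\colon F_\emptyset\to F_\emptyset/L(F)$ does produce an $n$-fold extension $\mathrm I_nF$, and the meets of its congruences are the $q_*R_I$. By Proposition~\ref{Properties}(3), $L(\mathrm I_nF)=q_*L(F)=\Delta$. The universal property follows from Proposition~\ref{Properties}(1).

Now assume the theorem for $n$, and let $f\colon F\to G$ be an $(n+1)$-fold extension. Write $A=F_\emptyset$, let $R_1$, \dots, $R_n$ be the congruences of $F$, and put $R=R_{n+1}=R[f_\emptyset]$. By (2), triviality only has to be tested at the vertex $\emptyset$.

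\emph{Central implies $L(f)=\Delta$.} Erasing $n+1$ from a partition and using Proposition~\ref{Properties}(1) and (2), we see that $L(f)\le L(F)\wedge R$. If $f$ is trivial, this meet is $\Delta$, because the projections of a pullback are jointly monic.

Suppose that $f$ is central, so that its pullback $f'$ along some $(n+1)$-fold extension $g\colon H\to G$ is trivial. Let $R'_i$ be the congruences of $f'$, and consider the regular epimorphism $h\colon H_\emptyset\times_{G_\emptyset}A\to A$. We claim that $h_*R'_I=R_I$ for each non-empty $I\subseteq\ord{n+1}$. The inequality $\le$ is clear. Given $(a,a')\in R_I$, choose $u$ with $g_\emptyset u=f_\emptyset a$. If $n+1\in I$, put $u'=u$. If not, Lemma~\ref{Lifting} provides $u'$ with $(u,u')\in R^H_I$ and $g_\emptyset u'=f_\emptyset a'$. In both cases $(u,a)$ and $(u',a')$ are $R'_I$-related, which proves the claim. By Proposition~\ref{Properties}(3), $L(f)=h_*L(f')=\Delta$.

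\emph{$L(f)=\Delta$ implies normal.} Let $F'=F\times_GF$, so that $F'_\emptyset=R$, with projections $f_0,f_1\colon R\to A$. We must show that the comparison morphism
\begin{equation}\label{Comparison}
R\to A\times_{A/L(F)}R/L(F')
\end{equation}
induced by $f_0$ is invertible. Write the elements of $X=\square(R_1,\dots,R_{n+1})$ as pairs $(x,y)$ of $n$-cubes, the lower and upper faces in direction $n+1$. This identifies $X$ with $\square(R_1^{F'},\dots,R_n^{F'})$, whose top vertex morphism is
\[
\sigma\colon X\to R\colon(x,y)\mapsto(\tau x,\tau y).
\]
Put $U=E_{\ord n}$ and $E=E_{n+1}$ on $X$. Proposition~\ref{Box} gives $L(F')=\sigma_*(\lambda_X\wedge U)$.

The morphism $\sigma$ turns $e_{n+1}$ into the idempotent $(a,b)\mapsto(a,a)$, whose kernel pair is $R[f_0]$. By Lemma~\ref{Idempotents}, the kernel pair of~\eqref{Comparison} is
\[
S=L(F')\wedge R[f_0]=\sigma_*(\lambda_X\wedge U\wedge E).
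\]
Proposition~\ref{Box} now shows that $(f_1)_*S=L(f)=\Delta$. Thus $S\le R[f_0]\wedge R[f_1]=\Delta$, and~\eqref{Comparison} is a monomorphism.

To see that it is a regular epimorphism, let $(a,b)\in R$ and $(a,a')\in L(F)$. We need an element $(a',b')$ of $R$ which is $L(F')$-related to $(a,b)$. As $f_\emptyset b=f_\emptyset a$ and $(a,a')\in R_{\ord n}$, Lemma~\ref{Lifting} gives $b''$ with $(b,b'')\in R_{\ord n}$ and $(a',b'')\in R$. Put $x=c_{\ord n}(a,a')$. Then
\[
\xi=(c(a),c(b))\qquad\text{and}\qquad\zeta=(x,c_{\ord n}(b,b''))
\]
are $U$-related elements of $X$. The last assertion of Proposition~\ref{Box}, transported along the diagonal $\square(R_1,\dots,R_n)\to X$, gives the middle step in the chain
\[
\xi\mathrel{E}(c(a),c(a))\mathrel{\lambda_X}(x,x)\mathrel{E}\zeta.
\]
By Lemma~\ref{Idempotents}(1), the pair $(\xi,\zeta)$ thus lies in $U\wedge(\lambda_X\vee E)\le\lambda_X\vee(U\wedge E)$. Since $\B$ is strongly Birkhoff, there exists $\omega$ with $(\xi,\omega)\in\lambda_X$ and $(\omega,\zeta)\in U\wedge E$. It follows that $(\xi,\omega)\in\lambda_X\wedge U$, and that $\sigma\omega$ has first component $a'$. So $\sigma\omega$ is the required element.

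As normal extensions are central, (1) holds for $n+1$.
\end{proof}

\begin{example}
Let $M$ and $N$ be ideals of an $\Omega$-group $A$. By Theorem~\ref{Main} and Example~\ref{Omega}, the double extension formed by $A$, $A/M$, $A/N$ and $A/(M\cdot N)$ is central if and only if
\[
w(\tu a\tu m\tu n)=w(\tu a\tu m)w(\tu a)^{-1}w(\tu a\tu n)\qquad\text{and}\qquad w(\tu a\tu p)=w(\tu a)
\]
for all $w\in W$, $\tu a\in A$, $\tu m\in M$, $\tu n\in N$ and $\tu p\in M\cap N$. The equations with $\tu a=\tu 1$ say that $[M,N]^{\Ev}_\B=0$. When $A=M\cdot N$, they imply the others. Indeed, they give $u(\tu m,\tu n)=u(\tu m,\tu 1)u(\tu 1,\tu n)$ for each $u\in W$, so that for $\tu a=\tu m'\tu n'$ we have
\[
w(\tu a\tu m\tu n)=w(\tu m'\tu m)w(\tu n'\tu n).
\]
The first equation follows, and so does $w(\tu a\tu p)=w(\tu m'\tu p)w(\tu n')=w(\tu m')w(\tu n')=w(\tu a)$. This recovers \cite[Theorem~3.1]{EVdL}.
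\end{example}

\subsection{Congruence modular varieties}
A congruence modular variety has a \defn{difference term} $d$: it satisfies $d(x,x,y)=y$, and $(d(a,b,b),a)\in[S,S]$ whenever $(a,b)\in S$; see \cite[Theorem~5.5]{FM}.

Let $\nabla^{(0)}=\nabla$ and $\nabla^{(k+1)}=[\nabla^{(k)},\nabla^{(k)}]$. We iterate $d$ in the standard way, putting $d_1=d$ and
\[
d_{k+1}(x,y,z)=d(x,d_k(x,y,y),d_k(x,y,z)).
\]
By induction, $d_k(x,x,y)=y$ and $(d_k(a,b,b),a)\in\nabla^{(k)}$. Suppose that $\nabla^{(k)}=\Delta$ throughout $\B$. If $a\mathrel{S}b\mathrel{\lambda_A}b'$, then $a\mathrel{\lambda_A}d_k(a,b,b')\mathrel{S}b'$. Hence every subvariety which is solvable of bounded length is strongly Birkhoff, and Theorem~\ref{Main} applies to it.

For an arbitrary subvariety, the exact condition in dimension one is as follows. For the subvariety of abelian algebras the result is due to Janelidze and Kelly~\cite{JK2}.

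\begin{theorem}\label{Modular}
Let $\B$ be any subvariety of a congruence modular variety. For a surjection $f\colon A\to B$ with kernel pair $R$, the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is normal;
\item[(b)] $f$ is central;
\item[(c)] $[R]_\B=\Delta$ and $R$ permutes with $\lambda_A$.
\end{enumerate}
Consequently, the conclusion of Theorem~\ref{Main} holds if and only if $\B$ is strongly Birkhoff; otherwise it already fails for $n=1$.
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Assume (b), and let the pullback of $f$ along a surjection $g\colon C\to B$ be trivial. The argument given in Theorem~\ref{Main} for $[R]_\B=\Delta$ did not use permutability. We claim that for $(fa,b')\in\lambda_B$ there exists $a'$ with $(a,a')\in\lambda_A$ and $fa'=b'$. As $\lambda_B$ is the transitive closure of $(g\times g)(\lambda_C)$, we may suppose that $(fa,b')=(gu,gu')$ with $(u,u')\in\lambda_C$. By triviality, $(u,a)$ is related to some $(u',a')$ by the verbal congruence of $C\times_BA$, which proves the claim. If now $a\mathrel{R}a_1\mathrel{\lambda_A}a_2$, the claim with $b'=fa_2$ gives $a\mathrel{\lambda_A}a'\mathrel{R}a_2$. So (c) holds.

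Assume (c). As in Theorem~\ref{Main}, the morphism~\eqref{Comparison} for $n=0$ is injective. By~\eqref{Verbal} we have $f_i^{-1}\lambda_A=\lambda_R\vee R[f_i]$. Put $S=R[f_0]\wedge f_1^{-1}\lambda_A$. Then
\[
[S,S]\le[R[f_0],\lambda_R\vee R[f_1]]\le\lambda_R.
\]
So $r\mathrel{S}r'\mathrel{\lambda_R}r''$ implies $r\mathrel{\lambda_R}d(r,r',r'')\mathrel{S}r''$, which means that $S$ permutes with $\lambda_R$. By modularity, $\lambda_R\vee S=f_0^{-1}\lambda_A\wedge f_1^{-1}\lambda_A$. Let $(a,b)\in R$ and $(a,a')\in\lambda_A$. By (c) there exists $b''$ with $(b,b'')\in\lambda_A$ and $(a',b'')\in R$. Then $(a,b)$ and $(a',b'')$ are related by $\lambda_R\vee S$, so $(a,b)$ is $\lambda_R$-related to some $(a',b')$. Hence~\eqref{Comparison} is surjective, and (a) holds.

Finally, suppose that a congruence $R$ does not permute with $\lambda_A$. After dividing by $R\wedge\lambda_A$, we may assume that this meet is $\Delta$. Then $[R]_\B=\Delta$, although $A\to A/R$ is not central.
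\end{proof}

This failure does occur for distributive lattices among all lattices. Adjoin a new top element to the diamond $M_3$. The verbal congruence collapses $M_3$, and it does not permute with the congruence which collapses the new edge.

\section{Examples: nilpotent objects, Hopf formulae and loops}\label{S-Examples}

When a subcategory is itself defined by commutators, its relative commutator can be computed mechanically.

\begin{proposition}[Chain rule]\label{Chain}
Let $\B$, $\B_1$, \dots, $\B_k$ be Birkhoff subcategories, and write $\lambda^i$ for the verbal congruence of $\B_i$. The congruences $[\lambda^1_X,\dots,\lambda^k_X]_\B$ are the verbal congruences of a Birkhoff subcategory $\CC$, and
\[
[R_1,\dots,R_m]_\CC=\bigvee\,\bigl[[\vec R_{J_1}]_{\B_1},\dots,[\vec R_{J_k}]_{\B_k},\vec R_{J_0}\bigr]_\B,
\]
where $\ord m$ is written in all ways as a disjoint union of possibly empty sets $J_0$, \dots, $J_k$.
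\end{proposition}
\begin{proof}
Proposition~\ref{Properties}(1) and (3) give~\eqref{Verbal}. Apply Corollary~\ref{Iterated} to the object $Q=Q(R_1,\dots,R_m)$ and $S_i=\lambda^i_Q$, and then apply $\tau_*$. By~\eqref{Faces}, an entry $\lambda^i_Q\wedge E_{J_i}$ becomes $[\vec R_{J_i}]_{\B_i}$, and an entry $E_I$ becomes $[\vec R_I]$. By Proposition~\ref{Properties}(5), the terms in which all sets $I$ are singletons contain the others.
\end{proof}

\subsection{Abelian, nilpotent and solvable objects}
Let $\SNil_c$ consist of the objects on which the absolute commutator of $c+1$ copies of $\nabla$ is trivial; thus $\SNil_1=\Ab$. In case (V) it is strongly Birkhoff, being solvable of length at most $c$ by Proposition~\ref{Properties}(1) and (5). We have
\begin{equation}\label{Supernilpotent}
[R_1,\dots,R_m]_{\SNil_c}=[R_1,\dots,R_m,\underbrace{\nabla,\dots,\nabla}_{\max(0,\,c+1-m)}].
\end{equation}
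Indeed, the right hand side is one of the terms in the chain rule. In every term, at least $c+1-m$ of the sets $J_1$, \dots, $J_{c+1}$ are empty, so that term lies below the right hand side by Proposition~\ref{Properties}(2) and (5). For $c=1$, Theorem~\ref{Main} takes the following form.

\begin{corollary}\label{Abelian}
In both cases \textup{(M)} and \textup{(V)}, an $n$-fold extension is central with respect to the abelian objects if and only if $[R_{\ord n},\nabla]=\Delta$ and $[R_{I_1},\dots,R_{I_m}]=\Delta$ for every partition of $\ord n$ into $m\ge2$ blocks.\qed
\end{corollary}

Put $\gamma_1=\nabla$ and $\gamma_{c+1}=[\gamma_c,\nabla]$, and define $\Nil_c$ by $\gamma_{c+1}=\Delta$ and $\Sol_c$ by $\nabla^{(c)}=\Delta$. The chain rule expresses their relative commutators, of any arity, in terms of absolute ones. For instance,
\begin{align*}
[R]_{\Nil_c}&=[[R]_{\Nil_{c-1}},\nabla]\vee[\gamma_c,R],\\
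[R]_{\Sol_c}&=[[R]_{\Sol_{c-1}},\nabla^{(c-1)}]\vee[\nabla^{(c-1)},\nabla^{(c-1)},R],
\end{align*}
starting from $[R]_{\Nil_0}=[R]_{\Sol_0}=R$. The first line characterises the $\Nil_c$-central extensions without the assumption of algebraic coherence made for this purpose in~\cite{GGV}.

\subsection{Semi-abelian categories}
Let $\A$ be semi-abelian, and identify congruences with normal subobjects. The Leibniz rule with $k=0$ and $e=0$ shows that $[A]_\B$ corresponds to $\lambda_A$, in agreement with the notation of~\cite{EVdL}.

For normal subobjects $K_1$, \dots, $K_m$ of $A$, where $m\ge2$, let $P=A+K_1+\dots+K_m$ and let $e_j$ kill the summand $K_j$. The congruence of $K_j$ is the join of the subobjects $\Delta$ and $0\times K_j$ of $A^2$, so $P$ maps onto $Q$, compatibly with the $e_j$. By Lemma~\ref{Idempotents}, $[K_1,\dots,K_m]$ is the image in $A$ of the intersection of the kernels of the $e_j$. The idempotent which kills $A$ exhibits this intersection as a split extension of the co-smash product of $K_1$, \dots, $K_m$ by that of $A$, $K_1$, \dots, $K_m$. In terms of the Higgins commutators of~\cite{HVdL}, therefore,
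\[
[K_1,\dots,K_m]=[K_1,\dots,K_m]_{\Hig}\vee[A,K_1,\dots,K_m]_{\Hig}.
\]
If some $K_j$ is $A$, the second term is redundant, since removing a repeated entry enlarges a Higgins commutator \cite[Proposition~2.21]{HVdL}. So for $n=1$, Theorem~\ref{Main} and~\eqref{Supernilpotent} give the condition $[K,A,\dots,A]_{\Hig}=0$ of~\cite{GGV}.

\begin{corollary}[Hopf formulae]
Let $\B$ be a subvariety of a semi-abelian variety. Let $n\ge1$, and let $F$ be an $n$-fold extension with $F_{\ord n}=Z$ and all other vertices projective. Write $A=F_\emptyset$, and $K_i$ for the kernel of $A\to F_{\{i\}}$. The comonadic homology of $Z$ with coefficients in the reflector to $\B$ is
\[
H_{n+1}(Z,\B)\cong\frac{[A]_\B\cap K_1\cap\dots\cap K_n}{\bigvee\,[K_{I_1},\dots,K_{I_m}]_\B},
\]
the join being taken over the partitions of $\ord n$.
\end{corollary}
\begin{proof}
By~\cite{EGVdL}, the homology object is the quotient of this numerator by the kernel of $A\to(\mathrm I_nF)_\emptyset$. Theorem~\ref{Main} identifies that kernel.
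\end{proof}

In~\cite{EVdL,RCT}, the commutator $[M,N]^{\Ev}_\B$ of normal subobjects $M$ and $N$ is the smallest normal subobject of $M\vee N$ modulo which they determine a double central extension. For $\Omega$-groups, its stability under images was studied in~\cite{Everaert}. We can now decide it in general.

\begin{corollary}
In a semi-abelian category,
\[
[M,N]^{\Ev}_\B=[M,N]_\B\vee[M\wedge N]_\B,
\]
where the right hand side is computed in $M\vee N$. The commutator $[-,-]^{\Ev}_\B$ is preserved by all regular epimorphisms if and only if $[X,X]_\B=[X]_\B$ for every object~$X$.
\end{corollary}
\begin{proof}
By Theorem~\ref{Main}, dividing by the right hand side gives a central extension. By Proposition~\ref{Properties}(1), every other quotient with this property kills the right hand side.

Suppose that $\lambda=[\nabla,\nabla]_\B$ on all objects. The chain rule, with $\CC=\B$, gives
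\[
[R]_\B=[R,\nabla]_\B\vee[\nabla,\nabla,R]_\B=[R,\nabla]_\B.
\]
In $M\vee N$ we find $[M\wedge N]_\B=[M\wedge N,M]_\B\vee[M\wedge N,N]_\B\le[M,N]_\B$. So $[M,N]^{\Ev}_\B=[M,N]_\B$, and Proposition~\ref{Properties}(3) applies.

Conversely, let $N_1$ and $N_2$ be the kernels of $e_1$ and $e_2$ in $Q=Q(\nabla_X,\nabla_X)$. Then $\tau N_1=\tau N_2=X$, so preservation by $\tau$ gives
\[
[X]_\B\le[X,X]^{\Ev}_\B=\tau[N_1,N_2]^{\Ev}_\B\le\tau([Q]_\B\wedge N_1\wedge N_2)=[X,X]_\B\le[X]_\B.\qedhere
\]
\end{proof}

\subsection{Every partition is needed}\label{Sharp}
Let $n\ge1$ and fix a partition $\pi=\{I_1,\dots,I_m\}$ of $\ord n$. Let $\A$ be the variety of vector spaces over a field $\Bbbk$ with an $(m+1)$-linear operation $\mu$, and let $\B=\Ab$, which is defined by $\mu=0$. Let $A$ have basis $u_0$, \dots, $u_m$, $z$, with $\mu(u_0,\dots,u_m)=z$ and all other products of basis vectors zero. For $i\in I_j$, let $K_i$ be the ideal spanned by $u_j$ and $z$.

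The quotients $F_J=A/\sum_{i\in J}K_i$ form an $n$-fold extension. Indeed, as a diagram of vector spaces, $F$ is a direct sum of diagrams which have $\Bbbk$ at the subsets of a fixed set and $0$ elsewhere, and each of these is an extension.

A term in $W$ evaluates on $A$ to $z$ times a polynomial in the coordinates of its arguments. This polynomial does not involve the $z$-coordinates, and for each $j$ it is linear in the $u_j$-coordinates. So an iterated difference vanishes if one direction is taken in $\Bbbk z$, or if two directions are taken in the same $K_i$. One of these happens for each partition other than $\pi$. For $\pi$ itself, the $m$-fold difference of $\mu$ at $(u_0,0,\dots,0)$ yields $z$. By Example~\ref{Omega}, the term of~\eqref{Formula} indexed by $\pi$ is the only non-trivial one. In particular, for $n\ge3$ the binary conditions in Corollary~\ref{Abelian} do not suffice.

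\subsection{The associator of loops}
For loops relative to groups, it is shown in \cite[Section~4]{EVdL} that $[K]_\Gp$ and $[M,N]^{\Ev}_\Gp$ are the associators $[K,A,A]$ and $[M,N,M\cdot N]$. This pattern stops in dimension three. Let $p(x)=x_1x_2x_3$ for $x\in\Bbbk^4$, and make $A=\Bbbk^4\times\Bbbk$ a loop by
\[
(x,s)\cdot(y,t)=(x+y,\ s+t+p(x)y_4).
\]
The associator of three elements lying over $x$, $y$ and $z$ is
\[
\bigl(0,\ (p(x+y)-p(x)-p(y))z_4\bigr).
\]
Let $u_1$, \dots, $u_4$ be the standard basis, and let $K_1$, $K_2$ and $K_3$ be the inverse images in $A$ of $\Bbbk u_1$, $\Bbbk u_2$ and $\Bbbk u_3+\Bbbk u_4$. These normal subloops generate $A$. They determine a three-fold extension, because the underlying diagram of sets is a direct sum as in~\ref{Sharp}.

If $I\cup I'\cup I''=\ord3$, then all associators with arguments in $K_I$, $K_{I'}$ and $K_{I''}$ vanish: either one argument lies over $0$, or the three sets are distinct singletons and $p$ vanishes at $x$, $y$ and $x+y$. Consider, however, the group identity
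\[
((g_1g_2)g_3)g_4=(g_1g_2)(g_3g_4),
\]
with $g_4=(u_4,0)$ and $g_i\in\{1,(u_i,0)\}$ for $i\le3$. It holds for seven of the eight choices and fails for the last. By Proposition~\ref{Terms}, $[K_1,K_2,K_3]_\Gp$ is non-trivial, so the extension is not central with respect to groups.

\end{document}
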